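\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Periodic simple modules]{The periodic simple modules of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

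\begin{abstract}
Lim and Tan showed that in odd characteristic $p$ exactly one simple module of $p$-weight two for a symmetric group is periodic. We classify the periodic simple modules in all blocks of all symmetric groups for $p\geq 5$. Apart from that one module they form a single explicit family, which occurs only when the weight is a power of $p$. We find the vertices and varieties of these modules, and show that they are the only simple modules with a regular vertex. In characteristic three the classification holds up to one explicit sequence of modules, which we leave undecided.
\end{abstract}
\maketitle

\section{Introduction}

Hemmer \cite{H} proved that in odd characteristic the irreducible Specht modules for the symmetric group $\Sigma_n$ are signed Young modules. Danz and Lim \cite{DL} used this to find their vertices and complexities. For the other simple modules these invariants are known only in special cases, see \cite{HN,Ji,LT,LW}. Even the first question about complexity has been open: which simple modules have complexity one? These are the \emph{periodic} ones, the nonprojective $D$ with $\Omega^rD\cong D$ for some $r>0$. The question was answered for $SL_2(p^c)$ in \cite{Je} and for Chevalley groups in defining characteristic in \cite{JJ}. For $\Sigma_n$, all simple modules of weight one are periodic, and Lim and Tan \cite{LT} showed that $D^{(p+1,1^{p-1})}$ is the only periodic one of weight two. We will answer the question in every weight.

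Throughout, $k$ is algebraically closed of odd characteristic $p$, and is the residue field of a large enough complete discrete valuation ring $\cO$ of characteristic zero. We write $S^\lambda$ for Specht modules, $\chi^\lambda$ for their ordinary characters and $D^\lambda$ for the simple modules labelled by $p$-regular partitions. On the abacus \cite{JK} the beads of $\lambda$ occupy the positions $\lambda_m-m$ for $m\geq 1$, and the runners are the residue classes modulo $p$. Adding a node of content $c$ moves a bead from $c-1$ to $c$. For a $p$-core, list the first vacant positions on the runners as
$$q_0<q_1<\cdots<q_{p-1},$$
and let \emph{runner $t$} be the one containing $q_t$. We index $p$-quotients in the same way.

Call a partition of weight $w\geq1$ a \emph{separated column} if, for some $1\leq i\leq p-1$, its core satisfies
\begin{equation}\label{sep}
q_i-q_{i-1}>(w-1)p
\end{equation}
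and its $p$-quotient is $(1^w)$ on runner $i$ and empty elsewhere. Call it, and the simple module it labels, \emph{basic} if in addition $w$ is a power of $p$. Every $p$-regular partition of weight one is basic. So is
$$(p+(w-1)(p-1),\ldots,3p-2,2p-1,p)$$
whenever $w$ is a power of $p$.

Our main result, Theorem \ref{main}, says that \emph{for $p\geq5$ the periodic simple modules are $D^{(p+1,1^{p-1})}$ and the basic modules.} For $p=3$ the only other candidates are labelled by the partitions with Frobenius notation
$$\pi_a=(ap,\ldots,2p,p\mid ap-1,\ldots,2p-1,p-1),\qquad a\geq2.$$
Notice that $\pi_1=(p+1,1^{p-1})$.

Basic modules are studied by moving them to a Rouquier block, as in \cite{F,H,LT}. The converse cannot be proved this way, since most simple modules do not stay simple on the journey. For it we prove a statement about varieties modelled on Kn\"orr's theorem on vertices \cite{Kn}. It confines the branching of a periodic simple module so severely that the abacus does almost all the rest.

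We need the functors $e_j,f_j$ of $j$-restriction and $j$-induction and their divided powers. They are exact, are summands of restriction and induction, and are defined over $\cO$. On ordinary characters they remove or add $j$-nodes. Let $X$ denote the endomorphism of $e_j$ or $f_j$ given by the last Jucys--Murphy element minus $j$. The following facts are in \cite[Ch.~11]{K} and \cite[5.27, \S7.1]{CR}.

\begin{prop}\label{branch}
Let $D=D^\lambda$ have weight $w$. List the addable and removable $j$-nodes of $\lambda$ from top to bottom, and repeatedly cancel an addable node with a removable node that comes next. Suppose $\ep=\ep_j(D)$ removable and $\ph=\ph_j(D)$ addable nodes survive. Let $\tilde e_j$ remove the lowest of the former and $\tilde f_j$ add the highest of the latter.
\begin{itemize}
\item[(i)] For $r\leq\ep$ the module $e_j^{(r)}D$ has simple head and socle $\tilde e_j^rD$, which occurs in it $\binom{\ep}{r}$ times. For $r=\ep$ it is simple of weight $w-\ep\ph$. The same holds for $f_j$, with $\ep$ and $\ph$ exchanged.
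\item[(ii)] $\End(e_jD)=k[X]/(X^\ep)$ and $\End(f_jD)=k[X]/(X^\ph)$.
\item[(iii)] For $l\neq j$ we have $e_lf_j\cong f_je_l$, compatibly with the action of $X$ on $f_j$.
\item[(iv)] Suppose $e_jQ=0$ and $Q$ lies in a block where $\ph_j-\ep_j=m$. Let $\eta:Q\to e_jf_jQ$ be the unit and let $X$ act on $f_j$. Then the maps $X^t\eta$ for $0\leq t<m$ give an isomorphism $Q^{\oplus m}\cong e_jf_jQ$.
\end{itemize}
\end{prop}

If $\ep_j(D)=0$ and $\ph=\ph_j(D)$, then $D'=f_j^{(\ph)}D$ is simple and $e_j^{(\ph)}D'\cong D$. Call two simple modules \emph{similar} if they are joined by a chain of such steps, taken in either direction. Similar modules have the same weight, complexity, vertices and sources.

\section{Separated columns and Rouquier blocks}

Fix $w$, $i$ and a core $\kappa$ satisfying (\ref{sep}), and put $n=|\kappa|+pw$. For $0\leq u\leq w$ let $\lambda[u]$ have core $\kappa$ and quotient $(u)$ on runner $i-1$ and $(1^{w-u})$ on runner $i$. Thus $\lambda[0]$ is the separated column.

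The sum $T$ of the transpositions acts on $\chi^\mu$ as the sum $T(\mu)$ of the contents of $\mu$. Comparing the beads of $\lambda[u]$ and $\lambda[u+1]$ gives $T(\lambda[u])=T(\lambda[0])+pdu$, where $d=q_{i-1}-q_i+(w-1)p$ is prime to $p$. So the central element
$$x=(T-T(\lambda[0]))/d\in\cO\Sigma_n$$
acts on $\chi^{\lambda[u]}$ as $pu$.

Call $\kappa$ \emph{wide} if it has an abacus display in which each runner has at least $2w$ more beads than the one on its left. The blocks of weight at most $w$ with a wide core are Rouquier blocks.

\begin{lemma}\label{cover}
The partition $\lambda[0]$ is $p$-regular. Put $L=D^{\lambda[0]}$.
\begin{itemize}
\item[(i)] Every module similar to $L$ is labelled by a separated column, and one of these has a wide core.
\item[(ii)] The projective cover $P$ of $L$ lifts to a lattice $\tilde P$ with character $\sum_{u=0}^w\chi^{\lambda[u]}$, and $x^wP=\soc P\cong L$.
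\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $q_i-q_{i-1}=(w-1)p+1$, and call this the boundary case. Then there is a core $\rho$ with exactly $w+1$ removable nodes of some residue $j$, such that the $\lambda[u]$ are obtained by removing one of them. Removing the lowest gives $\lambda[0]$. Hence $L=\tilde e_jS^\rho$, with $\ep_j(L)=w$ and $\ph_j(L)=1$. The module $e_jS^\rho$ is projective with head $L$, and $x$ acts on it as $X$. So (ii) follows from Prop.~\ref{branch}(ii).

Now let $\kappa$ be arbitrary, with $r>0$ addable $j$-nodes. Adding them gives a core $\kappa^+$. This exchanges two adjacent runners, of which the left one has the higher number. The integers $\lfloor (q_t-q_s)/p\rfloor$ for $s<t$ are unchanged, except that the one for the exchanged pair goes up by one. So $\kappa^+$ satisfies (\ref{sep}). Also (\ref{sep}) implies that in $\lambda[u]$, for $s<t$, all beads on runner $s$ precede the first vacancy on runner $t$. Thus $\lambda[u]$ has no removable $j$-node, and adding its $r$ addable ones gives $\lambda^+[u]$.

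Suppose (ii) holds for $\kappa$. Then $\ep_j(L)=0$ and $f_j^{(r)}L=D^{\lambda^+[0]}$. The projective lattice $f_j^{(r)}\tilde P$ has character $\sum_u\chi^{\lambda^+[u]}$. On it $f_j^{(r)}(x)$ agrees with the central element $x^+$, as both have the same eigenvalues. By exactness $(x^+)^wf_j^{(r)}P=f_j^{(r)}L\neq0$. The endomorphism ring of $f_j^{(r)}P$ has dimension $w+1$, so it is $k[x^+]/((x^+)^{w+1})$. This is local, and (ii) holds for $\kappa^+$.

Outside the boundary case $\kappa\neq\emptyset$, so $\kappa=\nu^+$ for a smaller core $\nu$. Such a $\nu$ can violate (\ref{sep}) only in the boundary case, and only when the exchanged runners are $i-1$ and $i$. Induction on $|\kappa|$ now gives (ii). That last exchange is not a step of similarity, since $\ep_j(L)\ph_j(L)\neq0$ there. So every step of similarity leads to a separated column. Finally, repeating $\kappa\mapsto\kappa^+$ leads from any core to the core of a Rouquier block of any prescribed weight \cite[Lemma 3.1]{F}, and so to a wide core.
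\end{proof}

For the rest of this section $\kappa$ is wide. Let $b_v$ be the block idempotent of $\Sigma_{|\kappa|+pv}$ with core $\kappa$, and write $L_v$ for the simple module in this block with quotient $(1^v)$ on runner $i$. In weights at most $w$ the beads that move on different runners lie in disjoint intervals. So one partition with core $\kappa$ contains another exactly when the same is true of their quotients.

\begin{lemma}\label{trunc}
Let $0<t<w$. The $k\Sigma_{n-pt}$-module $b_{w-t}L$ is a direct sum of copies of $L_{w-t}$. It is zero if $w$ is a power of $p$.
\end{lemma}

\begin{proof}
Put $b=b_{w-t}$, and let $\mu[u']$ and $x'$ be the analogues of $\lambda[u]$ and $x$ in weight $w-t$. The constituents of $b\chi^{\lambda[u]}$ are the $\chi^{\mu[u']}$ with $0\leq u-u'\leq t$. So the commuting elements $x'$ and $x''=x-x'$ act semisimply on $b\tilde P$ over the fraction field. They have at most $w-t+1$ and $t+1$ eigenvalues respectively, all divisible by $p$. Hence $(x')^{w-t+1}$ and $(x'')^{t+1}$ annihilate $bP$, and
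$$bL\cong(x'+x'')^wbP=\binom wt(x')^{w-t}(x'')^tbP.$$
This gives the second statement.

For the same reason, $(x')^{w-t}$ annihilates an indecomposable summand of $bP$ unless all the $\chi^{\mu[u']}$ occur in its lift. In that case the summand is the projective cover of $L_{w-t}$, because $\mu[0]$ dominates the other $\mu[u']$. By Lemma \ref{cover}(ii), $(x')^{w-t}bP$ is a direct sum of copies of $L_{w-t}$, and so is its submodule $bL$.
\end{proof}

\begin{lemma}\label{nonint}
Let $w$ be a power of $p$ and let $\psi$ be the Brauer character of $L$. Then $\psi(g)/|C_{\Sigma_n}(g)|\notin\cO$ for some $p$-regular $g$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of symmetric functions over $\mathbb Q$ in $p$ sets of variables, one for each runner. For $v\leq w$ identify $\chi^\mu$ in the block $b_v$ with the product of the Schur functions of its quotient, an element of $R$ of degree $v$. Write $\mathsf h_m^{(t)},\mathsf e_m^{(t)},\mathsf p_m^{(t)}$ for the complete, elementary and power sum functions on runner $t$. We use two operations from $b_v$ to $b_{v+m}$, where $v+m\leq w$.

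First, for $1\leq l\leq p-1$ there is a product $\Theta_{l,m}$ of functors $f_j^{(m)}$, one for each residue, which acts on characters as multiplication by
$$E_{l,m}=\sum_{u=0}^m\mathsf h_u^{(l-1)}\mathsf e_{m-u}^{(l)}.$$
This is the calculation of Chuang and Tan \cite{CT} behind the decomposition numbers of Rouquier blocks. Second, by the Murnaghan--Nakayama rule, adding a rim hook of length $pm$ in all possible ways, with signs, is multiplication by
$$Z_m=\sum_{t=0}^{p-1}y_{t,m},\qquad\text{where } y_{t,m}=(-1)^{mt}\mathsf p_m^{(t)}.$$
The resulting class functions vanish on $p$-regular elements. Modulo decomposable elements we have $mE_{l,m}\equiv\pm(y_{l-1,m}-y_{l,m})$. So the $E_{l,m}$ and $Z_m$ generate $R$.

Extend $\psi$ by zero to $\Sigma_n$, and let $\gamma=\langle\psi,-\rangle$, a linear form on the part of $R$ of degree $w$. It vanishes on multiples of each $Z_m$. For $m<w$ it also vanishes on multiples of $E_{l,m}$, because the adjoint of $\Theta_{l,m}$ sends $L$ to a summand of $b_{w-m}L=0$. So $\gamma$ vanishes on decomposable elements.

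By Lemma \ref{cover}(ii), $E_{l,w}$ is an indecomposable projective character, and it belongs to $L$ exactly when $l=i$. So $\gamma(y_{l-1,w}-y_{l,w})$ is $\pm w$ for $l=i$ and zero otherwise. Together with $\gamma(Z_w)=0$ this gives $\gamma(y_{0,w})=\pm w(p-i)/p$. Since $y_{0,w}\equiv w\mathsf h^{(0)}_w$, we get
$$\gamma(\mathsf h_w^{(0)})=\pm(p-i)/p\notin\cO.$$
But $\mathsf h_w^{(0)}$ is an irreducible character $\chi$, and $\gamma(\chi)$ is the sum of $\psi(g)\chi(g)/|C_{\Sigma_n}(g)|$ over the $p$-regular classes.
\end{proof}

\section{Lines}

We use the theory of varieties as in \cite[Ch.~5]{B}. For an elementary abelian $p$-group $F$ we work with rank varieties $V_F(M)\subseteq V_F=F\otimes_{\F_p}k$. Call a point of $V_F$, or the line through it, \emph{generic} if it lies in $V_{F'}$ for no proper subgroup $F'$. By Quillen's stratification, each nonzero point of $V_G$ comes from a pair consisting of some $F\leq G$ and a generic point of $V_F$, and this pair is unique up to conjugacy. By Carlson's connectedness theorem the variety of an indecomposable periodic module is a single line. We call a map \emph{projective} if it factors through a projective module.

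\begin{lemma}\label{brauer}
Let $M$ lie in the block of $k\Sigma_n$ with core $\kappa$ and weight $w$. Let $F\leq\Sigma_n$ be an elementary abelian $p$-subgroup, and let $\Delta$ be a union of nontrivial orbits of $F$, with $|\Delta|=pt$. Let $b'$ be the idempotent of the block with core $\kappa$ for the symmetric group on the complement of $\Delta$, or $0$ if $t>w$. Then $V_F((1-b')M)$ has no generic point.
\end{lemma}

\begin{proof}
Let $b$ be the block idempotent of $M$. Under the Brauer homomorphism, both $\Br_F(b)$ and $\Br_F(b')$ are the block idempotent with core $\kappa$ for the symmetric group on the fixed points of $F$, or zero if there is no such block \cite{Br}. So $\Br_F(b(1-b'))=0$, and $b(1-b')$ is a sum of relative traces from proper subgroups of $F$. Therefore $(1-b')M$ is projective relative to those subgroups.
\end{proof}

Let $A_c\leq\Sigma_n$ be elementary abelian of order $p^c$, acting regularly on $p^c$ points and fixing the others. Its normalizer is $(A_c\rtimes GL_c(p))\times\Sigma_{n-p^c}$. Kn\"orr's theorem implies that a vertex of a simple module of weight $w$ moves exactly $pw$ points. Part (ii) below is an analogue for varieties. The reduction to the stabilizer of a line in its proof is an idea of Benson \cite{B2}.

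\begin{prop}\label{line}
Let $D$ be a periodic simple $k\Sigma_n$-module of weight $w$. Put $A=A_c$ and $v=p^{c-1}$, and suppose $V_A(D)$ contains a generic line $\ell$.
\begin{itemize}
\item[(i)] $V_A(D)$ is the union of the $GL_c(p)$-conjugates of $\ell$, and $v\leq w$. If $v=w$ then $A$ is a vertex of $D$.
\item[(ii)] Suppose $D|_A$ has an indecomposable summand $U$ with $p^c\nmid\dim U$. Then $v=w$, and $\ell$ is spanned by a vector whose coordinates form a basis of $\F_{p^c}$ over $\F_p$.
\end{itemize}
\end{prop}

\begin{proof}
Put $G=\Sigma_n$ and $H=\Sigma_{n-p^c}$. The variety $V_G(D)$ is the image of $\ell$, which gives the first statement. Let $I\leq GL_c(p)$ be the stabilizer of $\ell$. A matrix over $\F_p$ that kills a generic vector is zero. So $I$ acts faithfully on $\ell$, and is cyclic of order prime to $p$.

Put $K=(A\rtimes I)\times H$. The variety $V_K(D)$ is a finite union of lines. So $D|_K$ has a summand $S$, with no projective summands, such that $V_K(S)$ is the image of $\ell$ and a complement of $S$ does not have this line in its variety. Since $A$ is normal in $K$, for elementary abelian $F\leq K$ we have $V_F(S)=\ell$ if $A\leq F$, and $V_F(S)=0$ otherwise.

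We claim:
\begin{equation}\label{brick}
\text{every $f\in\End_K(S)$ is the sum of a scalar and a projective map.}
\end{equation}
Let $\epsilon$ project $D$ onto $S$, and extend $f$ by zero. Then $\Tr_K^G(f)$ is a scalar because $D$ is simple. By Mackey's formula, $\epsilon\Tr_K^G(f)\epsilon$ is $f$ plus relative traces of maps that factor through $k(K\cap{}^gK)$-maps $S\to gS$, with $g\notin K$. A common nonzero point in the varieties of $S$ and $gS$ over $K\cap{}^gK$ would force ${}^gA=A$ and $g\ell=\ell$, that is $g\in K$. So all these maps are projective, proving (\ref{brick}). Taking $f=\epsilon$ shows that $\Tr_K^G(\epsilon)\neq0$, so $D$ is a summand of the module induced from $S$.

By Lemma \ref{brauer}, $v\leq w$ and $S|_H$ lies in a block of weight $w-v$. If $v=w$ this block has defect zero, so $S$ and $D$ are relatively $A$-projective. As $\ell$ is generic, $A$ is a vertex. This proves (i).

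For (ii), choose $I$-eigenvectors $t_0,\ldots,t_{c-1}\in\rad kA$ that give a basis of $\rad kA/\rad^2kA=V_A$, with $t_0$ spanning $\ell$. Put $u=1+t_0$ and $A'=\langle1+t_1,\ldots,1+t_{c-1}\rangle$, so that $kA$ is the group algebra of $\langle u\rangle\times A'$. The description of $V_F(S)$, with the theorems of Dade and Chouinard, shows that $S$ is projective over $A'\times H$. Hence
$$\bar S=S/(t_1,\ldots,t_{c-1})S$$
is a projective $kH$-module.

An $(A'\times H)$-endomorphism $f$ of $S$ induces a map $\bar f=\Tr_1^H(h)$ on $\bar S$, for some linear map $h$. Put $\tau(f)=\tr(h)$. This is the usual trace on projective modules over a symmetric algebra. It is independent of $h$ and satisfies $\tau(ff')=\tau(f'f)$. A projective $kK$-endomorphism of $S$ has the form $\sum_{r=0}^{p-1}u^rfu^{-r}$, with $f$ commuting with $A'\times H$. So its trace is $p\tau(f)=0$. By (\ref{brick}):
\begin{equation}\label{nil}
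\text{$\tau$ vanishes on every nilpotent element of $\End_K(S)$.}
\end{equation}

Next we show $\tau(1)\neq0$. The module $U$ is not projective, so its variety is a line, which we may take to be $\ell$. Then $U$ is a summand of $S|_A$. It is free over $A'$, of rank $r_0=\dim U/p^{c-1}$ prime to $p$. If $\epsilon_U$ projects $S$ onto $U$, then $f=\sum_{g\in I\times H}g\epsilon_Ug^{-1}$ lies in $\End_K(S)$ and $\tau(f)=|I|r_0\neq0$. So $\tau(1)\neq0$ by (\ref{brick}).

It follows that the projective cover of some simple $kH$-module $Y$ occurs in $\bar S$ with multiplicity $m$ prime to $p$. Consider
$$z=\sum_{g\in H}\tr_Y(g^{-1})g,$$
a central element in the socle of $kH$, lying in the block of $Y$. For a primitive idempotent $e$, the trace of $z$ on $kHe$ is the coefficient of $1$ in $ze$, which is $\dim eY$. Thus $\tau(z)=m\neq0$. If $v<w$ then the block of $Y$ has positive defect, so $z$ is nilpotent. This contradicts (\ref{nil}), so $v=w$.

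Finally let a generator $g$ of $I$ act on $\ell$ by $\zeta$. Then $\F_p[g]\cong\F_p(\zeta)$, and we may assume that $t_s$ has eigenvalue $\zeta^{p^s}$. So the nonzero monomials in $t_1,\ldots,t_{c-1}$, other than $1$, have eigenvalues $\zeta^{pm}$ for $0<m<p^{c-1}$. Suppose one of them, $\alpha$, were fixed by $I$. It is then central in $kK$ and nilpotent, so by (\ref{brick}) it acts on $S$, and hence on $U$, as a projective map. Write this map as $\sum_ru^rfu^{-r}$ with $f\in\End_{A'}(U)$, and take traces of matrices over the commutative ring $kA'$. This gives $r_0\alpha=0$, a contradiction. So $\zeta$ has order at least $p^{c-1}$, and $\F_p(\zeta)=\F_{p^c}$. The generic eigenline $\ell$ is therefore defined over $\F_{p^c}$.
\end{proof}

\section{Basic modules}

\begin{theorem}\label{basic}
Let $L$ be a basic module of weight $w=p^{c-1}$. Then $L$ is periodic with vertex $A_c$, and has a source of dimension not divisible by $p^c$. The rank variety $V_{A_c}(L)$ is the union of the lines spanned by the vectors whose coordinates form a basis of $\F_{p^c}$ over $\F_p$.
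\end{theorem}

\begin{proof}
By Lemma \ref{cover}(i) we may assume the core is wide. Put $A=A_c$. Suppose $F\neq1$ is elementary abelian and $V_F(L)$ has a generic point. By Lemmas \ref{brauer} and \ref{trunc}, every nonempty union of nontrivial orbits of $F$ has size $pw$. So $F$ is conjugate to $A$. Thus all nonzero points of $V_A(L)$ are generic. A homogeneous closed subvariety that meets a hyperplane only in $0$ has dimension at most one, so $L$ has complexity at most one. It is not projective, since $w>0$. Hence $L$ is periodic, and it has vertex $A$ by Prop.~\ref{line}(i). It is projective over the proper subgroups of $A$.

Suppose every indecomposable summand of $L|_A$ has dimension divisible by $p^c$. Let $g$ be $p$-regular and let $Q$ be a Sylow $p$-subgroup of its centralizer. By Green's indecomposability theorem, each indecomposable summand of $L|_Q$ is free or is induced from a summand of the restriction of $L$ to a conjugate of $A$. So its dimension is divisible by $|Q|$. Then every eigenspace of $g$ has dimension divisible by $|Q|$, contradicting Lemma \ref{nonint}.

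So $L|_A$ has an indecomposable summand of dimension not divisible by $p^c$, and this is a source. Prop.~\ref{line} now gives the variety, since $GL_c(p)$ is transitive on the bases of $\F_{p^c}$.
\end{proof}

\begin{cor}\label{key}
Let $D$ be a periodic simple $k\Sigma_n$-module of weight $w$. Then no restriction of $D$ to a subgroup $\Sigma_m$ has a basic summand of weight less than $w$.
\end{cor}

\begin{proof}
A source of such a summand can be taken as $U$ in Prop.~\ref{line}(ii).
\end{proof}

\begin{prop}\label{columns}
A separated column labels a periodic module if and only if it is basic.
\end{prop}

\begin{proof}
Suppose $L$ is periodic and is labelled by a separated column of weight $w$. We use induction on $w$, and may assume the core is wide. If $b_{w-t}L\neq0$ for some $0<t<w$, then $L_{w-t}$ is a summand of a restriction of $L$ by Lemma \ref{trunc}. So it is periodic, and basic by induction, contradicting Cor.~\ref{key}. Thus all these modules are zero. By Lemma \ref{brauer} some elementary abelian $p$-group has an orbit of size $pw$, and $w$ is a power of $p$.
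\end{proof}

\section{Heights}

Call a simple module $D$ of weight $w>0$ \emph{tight} if
$$\ep_j(D')\ph_j(D')\in\{0,w\}$$
for every $j$ and every $D'$ similar to $D$. Tensoring with $\sgn$ exchanges $j$ and $-j$, so it preserves tightness.

The partition $\pi_a$ has weight $a(a+1)$. Its beads occupy $p,2p,\ldots,ap$ and all negative positions except $-p,-2p,\ldots,-ap$. From this one reads off that $D^{\pi_a}$ has $(\ep_0,\ph_0)=(a,a+1)$, and $\ep_j=\ph_j=0$ for $j\neq0$. So it is similar to no other module.

\begin{prop}\label{tight}
A tight simple module is labelled by a separated column or by some $\pi_a$ with $a\geq1$.
\end{prop}

\begin{proof}
By Lemma \ref{cover}(i) and the remark above, we may replace $D=D^\lambda$ by a similar module with $|\lambda|$ minimal. Choose $j$ with $a=\ep_j(D)>0$. By minimality $b=\ph_j(D)>0$, so $ab=w$. Thus $\tilde e_j^aD=S^\rho$ for a core $\rho$ with $a+b$ addable $j$-nodes, and $\lambda$ is obtained by adding the highest $a$ of them. Let their contents be $x_1,\ldots,x_{a+b}$, where $x_v=x_0+vp$ for all integers $v$.

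Call a runner \emph{solid} if no vacancy on it precedes a bead. Then $\lambda$ has the following shape. One runner, the \emph{active} one, has beads at $x_v$ for $v\leq0$ and $b<v\leq a+b$, and all the others are solid. Say a solid runner has \emph{height} $u$ if its last bead lies between $x_{u-1}$ and $x_u$. The runner immediately to the left of the active one has height $b$.

Exchanging two adjacent solid runners gives a similar module and preserves their heights. So any solid runner, of height $u$ say, can be brought immediately to the left of the active one. For the residue of the active runner we then have
$$(\ep,\ph)=(a,u)\ \text{ if }1\leq u\leq b,\qquad(\ep,\ph)=(a+b-u,b)\ \text{ if }b\leq u\leq a+b.$$
By tightness, no height satisfies $1\leq u<b$ or $b<u<a+b$. If $u\leq0$, there are no addable nodes of this residue. Removing all the removable ones exchanges the two runners. The result has the same shape, with this one height raised to $u+1$. So a height $u\leq0$ can be raised to $1$.

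Suppose $b=1$, so that $a=w$. Every height is at most $1$ or at least $w+1$, and the height $1$ occurs. In the core of $\lambda$ the active runner has first vacancy $q=x_{w+1}$. A runner of height at most $1$ has first vacancy less than $x_2=q-(w-1)p$, and the others have first vacancy greater than $q$. So $\lambda$ is a separated column.

Suppose $b\geq2$. The height $1$ is now forbidden, so every height equals $b$ or is at least $a+b$. The same applies to $D\otimes\sgn=\tilde f_{-j}^aS^{\rho'}$, where $\rho'$ is the conjugate core. Conjugation sends position $y$ to $-1-y$ and exchanges beads with vacancies. So a runner of height $u$, other than the two containing $x_0-1$ and $x_0$, gives a runner of height $a+b+1-u$ for $D\otimes\sgn$. Both heights are allowed only if $u=b=a+1$. Such a runner exists as $p\geq3$. So $b=a+1$ and all solid runners have height $b$. Their last beads are at $x_b-1,\ldots,x_b-p+1$. Counting beads gives $x_b=0$, and $\lambda=\pi_a$.
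\end{proof}

To deal with $\pi_a$ we have to find a simple summand further down.

\begin{lemma}\label{pia}
Let $p\geq5$ and $a\geq2$. Some restriction of $D^{\pi_a}$ has a simple summand labelled by a separated column of weight $a-1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the core with $S^\rho=\tilde e_0^aD^{\pi_a}$. Its nonnegative beads are at $lp-1$ and its negative vacancies are at $-lp$, for $1\leq l\leq a$. The module $P=f_0S^\rho$ is the projective cover and injective hull of $\tilde f_0S^\rho$, and $\End(P)=k[X]/(X^{2a+1})$. By Prop.~\ref{branch}(i), $M=e_0^{(a-1)}D^{\pi_a}$ has simple head and socle $\tilde f_0S^\rho$, which occurs $a$ times. So $M$ is the image of an endomorphism of $P$, and
$$M\cong X^{a+1}P.$$

Put $Q=e_{-1}e_1S^\rho$. Its lift has character $\sum\chi^{\mu(h,l)}$ over $1\leq h,l\leq a$. Here $\mu(h,l)$ is obtained from $\rho$ by moving the vacancy at $-hp$ to $-hp+1$ and the bead at $lp-1$ to $lp-2$. This partition has no removable $0$-nodes, and its addable $0$-nodes have contents $cp$, for $-a\leq c\leq a$ and $c\neq-h,l$. By Prop.~\ref{branch}(iii) and (iv),
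\begin{equation}\label{dots}
e_0e_{-1}e_1P\cong e_0f_0Q=\bigoplus_{t=0}^{2a-2}X^t\eta(Q),
\end{equation}
and by Nakayama's lemma the same holds over $\cO$.

For $1\leq g\leq h$ let $\mu(h,l;g)$ be $\mu(h,l)$ with the vacancy at $-hp+1$ placed at $-gp+1$ instead. Put
$${\mathcal E}=e_0e_1e_{p-1}e_{p-2}\cdots e_3e_2.$$
We claim ${\mathcal E}\chi^{\mu(h,l;g)}$ is $\chi^{\mu(h,l;g-1)}$ if $g\geq2$, and is zero if $g=1$. The last step $e_0$ needs a bead in a position divisible by $p$, preceded by a vacancy. The nonnegative beads start in positions congruent to $p-1$ or $p-2\geq3$, and each moves at most once, so they do not supply one. The vacancies at the positions $-cp$ can be moved only by $e_1$. So the vacancy at $-gp+1$ must be moved by each of $e_2,\ldots,e_{p-1}$. The position after it is then $-(g-1)p$, which is vacant and must be filled by $e_1$. This is possible exactly when $g\geq2$, proving the claim.

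Thus ${\mathcal E}^{a-1}$ kills $\chi^{\mu(h,l)}$ unless $h=a$. Let $\sigma$ be the core with the same nonnegative beads as $\rho$, and with negative vacancies at $-p+1$ and $-p,\ldots,-(a-1)p$. The partitions $\mu(a,l;1)$ are obtained by removing one of the $a$ removable $(-1)$-nodes of $\sigma$. Projective modules are determined by their characters, so
$${\mathcal E}^{a-1}Q\cong P':=e_{-1}S^\sigma.$$
Write $z$ for the endomorphism of $P'$ given by the last Jucys--Murphy element plus $1$. Then $R=\End(P')=k[z]/(z^a)$, and $z$ acts on the constituent $\chi^{\mu(a,l;1)}$ of the lift of $P'$ as $lp$.

Apply ${\mathcal E}^{a-1}$ to (\ref{dots}). We get $P'\otimes_RR[X]/(\Phi)$ for a monic polynomial $\Phi$ of degree $2a-1$, which is defined over $\cO$. On the constituent $\chi^{\mu(a,l;1)}$ the roots of $\Phi$ are the contents of the addable $0$-nodes of $\mu(a,l)$. So over $\cO$ we have
$$(X-z)\Phi=\prod_{-a<c\leq a}(X-cp).$$
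Reducing modulo $p$ gives $\Phi=\sum_tX^tz^{2a-1-t}$. Since $z^a=0$, this is congruent to $X^az^{a-1}$ modulo $X^{a+1}$. Therefore the cokernel of $X^{a+1}$ on the free $R$-module $R[X]/(\Phi)$ is $R^a\oplus R/(z^{a-1})$, and the Smith normal form of $X^{a+1}$ has an entry $z^{a-1}$.

By exactness ${\mathcal E}^{a-1}e_0e_{-1}e_1M$ is the image of $X^{a+1}$, so it has the summand
$$z^{a-1}P'=\soc P'=\tilde e_{-1}S^\sigma.$$
The label of this simple module has quotient $(1^{a-1})$ on runner $p-1$, and its core has $q_{p-1}=ap-1$ and $q_{p-2}=2p-2$. So it is a separated column.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $p\geq5$. A simple $k\Sigma_n$-module $D^\lambda$ is periodic if and only if $\lambda$ is basic or $\lambda=(p+1,1^{p-1})$. For $p=3$ these modules are again periodic, and any other periodic simple module is $D^{\pi_a}$ for some $a\geq2$.
\end{theorem}

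\begin{proof}
The listed modules are periodic by Theorem \ref{basic} and \cite{LT}. For the converse we show by induction on $w$ that, for any odd $p$, a periodic simple module $D$ of weight $w$ is basic or is some $D^{\pi_a}$.

Suppose $D$ is not tight. After replacing it by a similar module, we have $0<\ep_j(D)\ph_j(D)<w$ for some $j$. Then $D_0=e_j^{(\ep_j(D))}D$ is simple of weight strictly between $0$ and $w$. It is a nonprojective summand of a restriction of $D$, so it is periodic. It has $\ep_j(D_0)=0$ and $\ph_j(D_0)>0$, so it is not a $D^{\pi_a}$. By induction it is basic, which contradicts Cor.~\ref{key}. So $D$ is tight, and Props.~\ref{tight} and \ref{columns} complete the induction.

Finally let $p\geq5$ and $a\geq2$, and suppose $D^{\pi_a}$ is periodic. The summand in Lemma \ref{pia} is then periodic, so it is basic by Prop.~\ref{columns}. Its weight $a-1$ is less than $a(a+1)$, again contradicting Cor.~\ref{key}.
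\end{proof}

\begin{cor}
Let $p\geq5$, and let $B$ be a block of weight $w>2$. If $w$ is not a power of $p$, every simple $B$-module has complexity at least two. If $w$ is a power of $p$, the number of periodic simple $B$-modules is the number of $i$ satisfying \textup{(\ref{sep})}.
\end{cor}

The basic modules can also be recognized by their vertices, and here there is no difficulty when $p=3$.

\begin{theorem}
Let $p$ be odd and let $D$ be a nonprojective simple $k\Sigma_n$-module. A vertex of $D$ acts regularly on the points it moves if and only if $D$ is basic. In particular such a vertex is elementary abelian.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{basic}. Conversely let $D$ have weight $w$ and a regular vertex $Q$. By \cite{Kn}, $Q$ contains the centre of a defect group, so it moves exactly $pw$ points. Then $w$ is a power of $p$, and every nontrivial subgroup of $Q$ moves $pw$ points. A defect group in smaller weight moves fewer points. So a summand of a restriction of $D$ that lies in a block of smaller weight is projective. The same holds for modules similar to $D$, and hence $D$ is tight. Since $a(a+1)$ is even, Prop.~\ref{tight} shows that $D$ is basic.
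\end{proof}

\section{Final Remarks}

Since $p$ is odd, complexity is unchanged on restriction to the alternating group. So for $p\geq5$ the periodic simple modules of the alternating groups are the constituents of the modules in Theorem \ref{main}.

The appearance of powers of $p$ has an explanation in the work of Turner \cite{T} and of Kleshchev and Muth \cite{KM}. They match the simple modules of a Rouquier block with simple modules for tensor products of Schur algebras. A separated column of weight $w$ corresponds to the module of highest weight $(w)$, and this is a Frobenius twist of the natural module exactly when $w$ is a power of $p$. Our proofs do not use this correspondence.

Hemmer's theorem shows that an irreducible Specht module has trivial source. We have not determined the sources of the basic modules. Theorem \ref{basic} shows that they resemble the periodic simple modules for $SL_2(p^c)$ from \cite{Je}, and we expect more:

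\begin{conj}
Let $L$ be basic of weight $p^{c-1}$. For a suitable identification of $A_c$ with a Sylow $p$-subgroup of $SL_2(p^c)$, a source of $L$ is the restriction of a periodic simple $kSL_2(p^c)$-module.
\end{conj}

The only place we needed $p\geq5$ was Lemma \ref{pia}. When $p=3$ the functor ${\mathcal E}$ can also move the nonnegative beads into position for $e_0$, and ${\mathcal E}^{a-1}Q$ is larger than $P'$. In characteristic two the answer must change, because $D^{(3,1)}$ has complexity two \cite{LT}, and the proof of Prop.~\ref{tight} has no third runner to use. This leaves:

\begin{problem}
Show that $D^{\pi_a}$ is not periodic when $p=3$ and $a\geq2$. Which simple $k\Sigma_n$-modules are periodic when $p=2$?
\end{problem}

\end{document}
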